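\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{nul}{}[section]
\theoremstyle{definition}
\newtheorem{rmk}[nul]{Remark}
\newtheorem{rec}[nul]{Recollection}
\newtheorem{defn}[nul]{Definition}
\theoremstyle{plain}
\newtheorem{corr}[nul]{Corollary}
\newtheorem{ques}[nul]{Question}
\newtheorem{lem}[nul]{Lemma}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prop}[nul]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\Rb}{\overline R}
\newcommand{\Hb}{\overline H}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\bT}{\mathbf T}
\newcommand{\bF}{\mathbf F}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
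\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

\title{The Segal conjecture for large objects: a sharp criterion and the role of rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a bounded-below $p$-complete spectrum. We give a condition on its homology, Singer-completeness, which is necessary and sufficient for the Segal conjecture for smash powers to hold with coefficients in $X$. It implies that
\[
(\Sph_p)^{BG}\otimes X\longrightarrow X^{BG}
\]
is an equivalence for every finite group $G$. This extends Subramanian's theorem for $I$-complete spectra, and it applies to spectra whose homology has trivial $I$-adic completion. For suspension spectra our condition is equivalent to the displayed formula.

For general $X$ we show that the case $G=C_p$ does not imply the others. The $p$-groups for which $X$ satisfies the Segal conjecture are those of sectional rank at most some $r(X)\in\{0,1,\dots,\infty\}$. Every value occurs, and $r(X)$ is not determined by the homology of $X$ as a module over the Steenrod algebra.
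\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$. Throughout, spectra and all constructions on them are implicitly $p$-completed. The Segal conjecture says that the genuine $G$-sphere is Borel complete for every finite $p$-group $G$. It is a theorem of Lin and Gunawardena for $C_p$ \cite{Lin80,Gun80}, of Adams, Gunawardena and Miller for elementary abelian groups \cite{AGM}, and of Carlsson in general \cite{Car}. It has since been extended in two directions.

\begin{enumerate}
\item \emph{Smash powers.} The norm $N^GY$ of a bounded-below spectrum $Y$ is Borel complete. For $C_p$ this is due to Lun\o e-Nielsen and Rognes \cite{LNR} when $Y$ has finite type, and to Nikolaus and Scholze \cite{NS} in general. For all $p$-groups it is due to Bergsaker and Rognes \cite{BR} when $Y$ has finite type, and to Nikolaus \cite{Nik} in general. Independent proofs by Subramanian and by Yang are reported in \cite{Nik}.

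\item \emph{Large objects with trivial action.} Say that $X$ \emph{satisfies the Segal conjecture for $G$} if its inflation $iX$ is a Borel complete $G$-spectrum. Equivalently, the projection map $\Sph^{BK}\otimes X\to X^{BK}$ is an equivalence for all $K\le G$. For $G=C_p$ this means that $X\simeq X^{tC_p}$, which Yuan \cite{Yuan} proved for sums of spheres. Burklund and Subramanian \cite{BS} proved it for bounded-below $X$ with $I$-complete homology.
\end{enumerate}

Here $I$ is the augmentation ideal of the mod $p$ Steenrod algebra $\A$, and a module $L$ is \emph{$I$-complete} if $L\cong\lim_nL/I^nL$. The strongest result in the second direction is the following.

\begin{thm}[{Subramanian \cite[Theorem 1.5]{Sub}}]\label{thm:sub}
A bounded-below spectrum with $I$-complete homology satisfies the Segal conjecture for every finite $p$-group.
\end{thm}

\begin{ques}\label{ques}
Which bounded-below spectra satisfy the Segal conjecture for all finite $p$-groups? Is it enough to check $C_p$? Can the answer be read off from homology?
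\end{ques}

Our first result replaces $I$-completeness by a weaker condition, which is exactly right once smash powers are allowed. Let $\epsilon\colon RM\to M$ be the evaluation map of the Singer construction on an $\A$-module $M$ (Recollection~\ref{rec:singer}), and let $\Rb M$ be its kernel. The module $\Rb\A$ is flat.

\begin{defn}
An $\A$-module $L$ is \emph{Singer-complete} if $\Ext^{*,*}_\A(\Rb\A,L)=0$. A bounded-below spectrum is Singer-complete if its mod $p$ homology is.
\end{defn}

We write $H$ for the mod $p$ Eilenberg--Mac\,Lane spectrum. A spectrum has \emph{finite type} if it is bounded below and its mod $p$ homology is finite in each degree.

\begin{thm}\label{thm:A}
For a bounded-below spectrum $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is Singer-complete.
\item The map $H\otimes X\to(H^{\otimes p}\otimes X)^{tC_p}$ is an equivalence.
\item The map $X\to X^{tC_p}$ is an equivalence and $(H^{\otimes p}\otimes X)^{tC_p}$ is bounded below.
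\item $N^GY\otimes iX$ is Borel complete for every finite $p$-group $G$ and every bounded-below $Y$ such that $X$ or $Y$ has finite type.
\end{enumerate}
In particular, a Singer-complete spectrum satisfies the Segal conjecture for every finite $p$-group.
\end{thm}

Every $I$-complete module is Singer-complete (Lemma~\ref{lem:basic}), so the case $Y=\Sph$ contains Theorem~\ref{thm:sub}. The case $X=\Sph$ is the theorem of \cite{Nik}. By (2), Singer-complete spectra form a thick subcategory. The next result shows that the new class is strictly larger than the old one, and it answers Question~\ref{ques} for suspension spectra.

\begin{thm}\label{thm:B}
\leavevmode
\begin{enumerate}
\item There are Thom spectra $X$ over $BC_p$ which are Singer-complete and satisfy $I\cdot H_*X=H_*X$.
\item For any space $Z$, the spectrum $\Sigma^\infty_+Z$ satisfies the Segal conjecture for $C_p$ if and only if it does so for all finite $p$-groups, if and only if it is Singer-complete. If $H^*Z$ is finite in each degree, this happens if and only if $H^*Z$ is a locally finite $\A$-module.
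\end{enumerate}
\end{thm}

That local finiteness suffices was known \cite{BS,Sub}. Its necessity is a stable counterpart of the converse to the Sullivan conjecture in \cite{LS86}.

For general spectra, the last two parts of Question~\ref{ques} have negative answers. The \emph{sectional rank} $s(G)$ of a $p$-group is the largest rank of an elementary abelian subquotient.

\begin{thm}\label{thm:C}
\leavevmode
\begin{enumerate}
\item For every bounded-below $X$ there is an $r(X)\in\{0,1,\dots,\infty\}$ such that $X$ satisfies the Segal conjecture for a finite $p$-group $G$ if and only if $s(G)\le r(X)$.
\item For every $r\geq0$ there is a spectrum $X$ of finite type with $r(X)=r$. For this $X$, the projection map for $(C_p)^{r+1}$ is not an equivalence.
\item There are spectra $X,X'$ of finite type with $H_*X\cong H_*X'$ as $\A$-modules, $r(X)=\infty$ and $r(X')=0$.
\end{enumerate}
\end{thm}

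\begin{rmk}
By part (3), no condition on the $\A$-module $H_*X$ is equivalent to the Segal conjecture for $X$ alone. In particular Singer-completeness is not necessary for it, and the smash powers in Theorem~\ref{thm:A} cannot be omitted. Boundedness below cannot be omitted either, since $KU/p$ has trivial homology and trivial Tate construction. For cyclic groups, part (1) is an instance of the reduction to $C_p$ in \cite{BBLNR}. Part (2) shows that this reduction has no analogue in higher rank.
\end{rmk}

\begin{rmk}
The proof of Theorem~\ref{thm:A} uses Carlsson's isotropy separation \cite{Car}, and the relation between localized cohomology and iterated Singer constructions developed in \cite{AGM,PW,BR}. The passage from $Y=H$ to general $Y$ is the argument of \cite{NS,Nik}. The new step is to prove only a uniform \emph{connectivity estimate} for the obstruction to Borel completeness, and then to remove the cells of $X$ one dimension at a time. No evaluation or transfer maps have to be identified in rank greater than one. An unpublished relative Segal conjecture of Yuan is mentioned in \cite{Nik}; we have not seen it.
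\end{rmk}

\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sec:main}, \ref{sec:examples} and \ref{sec:rank}, respectively. Section~\ref{sec:lifts} gives the consequences for arbitrary finite groups and for semiadditive lifts.

\section{Preliminaries}\label{sec:prelim}

Homology and cohomology have coefficients in $\F_p$. A spectrum of finite type has a cell structure with finitely many cells in each dimension, so tensoring with it preserves products of uniformly bounded-below spectra. We write $\Hb$ for the fiber of the unit $\Sph\to H$.

\subsection{Genuine equivariant spectra}

Let $G$ be a finite $p$-group and $\rho=\rho_G$ its reduced complex regular representation. We use the following standard facts.

\begin{enumerate}
\item[(E1)] For a $G$-spectrum $E$ we have $(E\otimes iX)^G\simeq E^G\otimes X$. For abelian $G$, the tom Dieck splitting reads $(i\Sph)^G\simeq\bigoplus_{K\le G}\Sigma^\infty_+B(G/K)$.

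\item[(E2)] The restriction of $N^GY$ to $K$ is $N^K(Y^{\otimes[G:K]})$. If $K$ is normal, then $\Phi^KN^GY\simeq Y^{\otimes G/K}$ with the permutation action \cite[Proposition 2.1]{BR}.

\item[(E3)] For $G\neq1$, the \emph{isotropy defect} (in the terminology of \cite{Nik}) is
\[
\Psi^G(E)=\map_G(S^{\infty\rho},E)\simeq\lim_k\,(S^{-k\rho}\otimes E)^G.
\]
It preserves limits, and it kills Borel complete spectra and spectra induced from proper subgroups. It agrees with $E^G$ if $E$ restricts to zero on all proper subgroups. Applying this inductively to the fiber of the Borel completion map shows that \emph{$E$ is Borel complete if and only if $\Psi^K(E)=0$ for all $1\ne K\le G$}. For $G=C_p$, the defect is the fiber of $\Phi^{C_p}E\to E^{tC_p}$.
\end{enumerate}

For bounded-below $X$ and $Y$, put
\[
D_G(Y,X)=\Psi^G(N^GY\otimes iX),\qquad D_G(X)=D_G(\Sph,X).
\]
Carlsson's theorem says that $D_G(\Sph)=0$. Hence $D_G$ vanishes on finite spectra.

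\begin{lem}[{cf.\ \cite[\S4]{Nik}}]\label{lem:exact}
The functor $Y\mapsto D_G(Y,X)$ is exact, and $D_G(Y,X)\simeq\lim_nD_G(\tau_{\le n}Y,X)$.
\end{lem}

\begin{proof}
A cofiber sequence $Y'\to Y\to Y''$ gives a finite filtration of $N^GY$ with extreme layers $N^GY'$ and $N^GY''$. The other layers are finite sums of spectra induced from proper subgroups, and they remain so after tensoring with $iX$. This proves exactness. The connectivity of the fiber of $N^GY\otimes iX\to N^G(\tau_{\le n}Y)\otimes iX$ tends to infinity on all geometric fixed points, hence on all fixed points. Since $\Psi^G$ preserves limits, the second claim follows.
\end{proof}

\subsection{Towers}

All $\A$-modules are graded left modules with cohomological grading. Thus $H_nX=\pi_n(H\otimes X)$ sits in degree $-n$. Tensor products carry the Cartan action, and $M^\vee$ denotes the graded dual with the conjugate action, so that $H^*X=(H_*X)^\vee$. In $\Ext^{s,t}$, the index $t$ records maps that lower degree by $t$. If $M$ vanishes below degree $m$ and $X$ is $n$-connective, the bar resolution of $M$ shows that
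\begin{equation}\label{eq:vanish}
\Ext_\A^{s,t}(M,H_*X)=0\qquad\text{for }t-s<m+n.
\end{equation}

For a tower $\bT=(T_0\leftarrow T_1\leftarrow\cdots)$ of spectra of finite type, put
\[
H_c^*\bT=\colim_kH^*T_k,\qquad \bT\hot X=\lim_k\,(T_k\otimes X).
\]
The next lemma is a version with coefficients of the inverse limit of Adams spectral sequences \cite{CMP,LNR}.

\begin{lem}\label{lem:ss}
Let $X$ be bounded below and put $E^{s,t}=\Ext_\A^{s,t}(H^*_c\bT,H_*X)$.
\begin{enumerate}
\item If $E^{s,t}=0$ for $t-s<m$, then $\bT\hot X$ is $m$-connective.
\item If $E^{s,t}=0$ for $s\ge2$, there are exact sequences $0\to E^{1,n+1}\to\pi_n(\bT\hot X)\to E^{0,n}\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $X_s=\Hb^{\otimes s}\otimes X$, $K_s=H\otimes X_s$ and $F^s=\bT\hot X_s$. Since $T_k\otimes X$ is bounded below, $\lim_sT_k\otimes X_s=0$ by \cite{Bou}. Hence $\lim_sF^s=0$, and we obtain a conditionally convergent spectral sequence with $E_1^{s,t}=\pi_{t-s}(\bT\hot K_s)$.

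As $K_s$ is bounded below, $H_*K_s$ is the coinduced module $\Hom_{\F_p}(\A,\pi_*K_s)$, which is injective. Moreover
\[
\pi_*(T_k\otimes K_s)=\Hom_{\F_p}(H^*T_k,\pi_*K_s)=\Hom_\A(H^*T_k,H_*K_s).
\]
The $\lim^1$ of these groups is an $\Ext^1$ over $\F_p$, so it vanishes. Thus $\pi_*(\bT\hot K_s)=\Hom_\A(H_c^*\bT,H_*K_s)$. The modules $H_*\Sigma^sK_s$ form an injective resolution of $H_*X$, so $E_2^{s,t}=E^{s,t}$.

In case (2) the spectral sequence degenerates, and so converges strongly \cite[Theorem 7.1]{Boa}. In case (1), fix $j<m$. Let $J^s$ be the image of $\pi_jF^{s+1}\to\pi_jF^s$, and put $J^{-1}=\pi_jF^0$. The derived couple shows that every map $J^s\to J^{s-1}$ is onto. Since $\lim_sJ^s=\lim_s\pi_jF^s=0$, we get $J^{-1}=0$.
\end{proof}

For a $p$-group $Q$ and a spectrum $Z$ of finite type with $Q$-action, write $H_Q^*Z=H^*(Z_{hQ})$, and let $\bF_Q(Z)$ be the tower $\bigl((S^{-k\rho_Q}\otimes Z)_{hQ}\bigr)_k$. The Thom isomorphism identifies $H_c^*\bF_Q(Z)$ with the localization of $H^*_QZ$ at the Euler class of $\rho_Q$. For $Q=C_p$, this is the localization at the polynomial generator $t$ of $H^*BC_p$, which has degree $2$ for odd $p$ and degree $1$ for $p=2$.

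\subsection{The Singer construction}

\begin{rec}\label{rec:singer}
Let $R$ be the $C_p$-Singer construction, denoted $R_+$ in \cite{LNR} and $\Sigma T$ in \cite{AGM}.
\begin{enumerate}
\item[(S1)] $R$ is an exact endofunctor of $\A$-modules which commutes with suspensions and colimits. There is a natural surjection $\epsilon\colon RM\to M$ inducing an isomorphism on $\Tor^\A_*(\F_p,-)$ \cite[Theorem 1.3]{AGM}.
\item[(S2)] $R\A$ is free over each of the standard finite Hopf subalgebras $\A(n)$. Indeed, by \cite[\S2]{AGM}, the $\A(n)$-module $RM$ is a finite sum of shifts of $B(n)\otimes_{\A(n-1)}M$, where the bimodule $B(n)$ is free over $\A(n)$. This deduction is spelled out, in the motivic setting, in \cite[Lemma 7.1]{GR}.
\item[(S3)] For $Y$ of finite type there is a natural isomorphism $H_c^*\bF_{C_p}(Y^{\otimes p})\cong\Sigma^{-1}R(H^*Y)$. Under it, the boundary maps $Y\to\Sigma(S^{-k\rho}\otimes Y^{\otimes p})_{hC_p}$ of the isotropy separation sequences of $S^{-k\rho}\otimes N^{C_p}Y$ induce $\epsilon$ \cite[Theorem 5.9 and Proposition 5.12]{LNR}.
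\end{enumerate}
\end{rec}

By (S1), the functor $\Rb$ is exact and commutes with suspensions and colimits, and $\Tor_*^\A(\F_p,\Rb M)=0$. Since $\Rb\A$ is a summand of $R\A$, the formula $\Rb\A=\colim_n\A\otimes_{\A(n)}\Rb\A$ and (S2) exhibit it as a sequential colimit of projective modules. So it is flat, of projective dimension at most one.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Singer-complete modules are closed under products and retracts, and satisfy two-out-of-three in short exact sequences. Every $I$-complete module is Singer-complete.
\item If $L$ is Singer-complete, then $\epsilon^*\colon\Ext_\A(M,L)\to\Ext_\A(RM,L)$ is an isomorphism for all $M$.
\item Suppose that $\Ext^{s,t}_\A(\Rb\A,L)=0$ for $t-s<c$ and that $M$ vanishes below degree $m$. Then $\Ext^{s,t}_\A(\Rb M,L)=0$ for $t-s<c+m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The closure properties are formal. If $IL=0$, then $\Ext_\A(\Rb\A,L)=\Hom(\Tor^\A(\F_p,\Rb\A),L)=0$. So for any $L$ the quotients $L_n=L/I^nL$ are Singer-complete. If $L$ is $I$-complete, it is the kernel of a surjection $\prod L_n\to\prod L_n$.

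(2), (3) Let $F_\bullet\to M$ be a free resolution. Then $\Rb F_\bullet$ resolves $\Rb M$ by sums of shifts of $\Rb\A$, and there is a first quadrant spectral sequence $\Ext^{s}_\A(\Rb F_j,L)\Rightarrow\Ext_\A^{s+j}(\Rb M,L)$. This proves (2). For (3), choose $F_j$ to be generated in degrees at least $m+j$.
\end{proof}

\section{The Segal conjecture for Singer-complete spectra}\label{sec:main}

\subsection{The group of order \texorpdfstring{$p$}{p}}

The following observation is how connectivity estimates will be used.

\begin{lem}\label{lem:cells}
Suppose that $D_G(X)=0$, and that there is an integer $c$ such that $D_G(Y,X)$ is $(m+c)$-connective for every $m$ and every $m$-connective $Y$ of finite type. Then $D_G(H,X)=0$.
\end{lem}

\begin{proof}
By exactness, $D_G(Y,X)=0$ for finite $Y$. So $D_G(H,X)\simeq D_G(H/H^{(m-1)},X)$ is $(m+c)$-connective for all $m$, where $H^{(m-1)}$ is a finite skeleton.
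\end{proof}

\begin{prop}\label{prop:Cp}
For bounded-below $X$ there are exact sequences
\[
0\to\Ext_\A^{1,n+2}(\Rb\A,H_*X)\to\pi_nD_{C_p}(H,X)\to\Ext_\A^{0,n+1}(\Rb\A,H_*X)\to0.
\]
Conditions (1) and (2) of Theorem~\ref{thm:A} are equivalent, and they follow from (3).
\end{prop}

\begin{proof}
Let $Y$ have finite type. Then $D_{C_p}(Y,X)=\bT\hot X$ with $T_k=(S^{-k\rho}\otimes N^{C_p}Y)^{C_p}$. There are compatible cofiber sequences $(S^{-k\rho}\otimes Y^{\otimes p})_{hC_p}\to T_k\to Y$. By (S3) and the surjectivity of $\epsilon$,
\[
H_c^*\bT\cong\Sigma^{-1}\Rb(H^*Y).
\]
For $Y=H$ this module has projective dimension at most one, so Lemma~\ref{lem:ss}(2) gives the exact sequences. By (E3), condition (2) says that $D_{C_p}(H,X)=0$. It is therefore equivalent to (1).

Assume (3). Then $D_{C_p}(X)=0$ and $D_{C_p}(H,X)$ is bounded below. By the exact sequences, $H_*X$ satisfies the hypothesis of Lemma~\ref{lem:basic}(3) for some $c$. Lemma~\ref{lem:ss}(1) then shows that $D_{C_p}(Y,X)$ is $(m+c-1)$-connective for $m$-connective $Y$ of finite type. Now apply Lemma~\ref{lem:cells}.
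\end{proof}

\subsection{Elementary abelian groups}

Let $W$ be an elementary abelian $p$-group. Embed $V=W\times C_p$ diagonally in $\Gamma=W^p\rtimes C_p$. If $W$ acts on $Z$, then $\Gamma$ acts on $Z^{\otimes p}$, and $(Z^{\otimes p})_{h\Gamma}\simeq((Z_{hW})^{\otimes p})_{hC_p}$.

\begin{lem}\label{lem:filtration}
Let $Z$ be a spectrum of finite type with $W$-action. Then $H_V^*(Z^{\otimes p})[t^{-1}]$ has a natural filtration of length $|W|$ by $\A$-submodules, each of whose quotients is naturally isomorphic to $\Sigma^{-1}R(H^*_WZ)$.
\end{lem}

\begin{proof}
Write $H^*BW=E(u_i)\otimes\F_p[x_i]$ and $H^*BC_p=E(s)\otimes\F_p[t]$, omitting the exterior generators when $p=2$. By Steenrod's calculation \cite[Chapters VII and VIII]{SE}, the ring $\Lambda=H^*(B\Gamma)[t^{-1}]$ is free over $H^*(BC_p)[t^{-1}]$ on the external $p$-th powers of the monomials in the $u_i$ and $x_i$. Up to units, the external powers of $x_i$ and $u_i$ restrict on $V$ to
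\[
x_i^p-t^{p-1}x_i\qquad\text{and}\qquad tu_i\pm sx_i.
\]
Hence $\Lambda$ embeds in $H^*(BV)[t^{-1}]$. The latter is a free $\Lambda$-module on the monomials $z^a=\prod z_i^{a_i}$ with $0\le a_i<p$, where $z_i=x_i/t$ has degree zero.

Let $M=\map(Z^{\otimes p},H)$, an $H$-module with $\Gamma$-action. For another such module $U$, consider the map
\[
U^{h\Gamma}\otimes_{H^{h\Gamma}}M^{h\Gamma}\longrightarrow(U\otimes_HM)^{h\Gamma}.
\]
It is an equivalence for $U=H$. As $\Gamma$ is a $p$-group, it is then an equivalence for every finite-dimensional $\F_p$-representation $U$. Take $U=\F_p^{\Gamma/V}$ and invert $t$. The K\"unneth spectral sequence collapses by freeness, and gives
\[
H_V^*(Z^{\otimes p})[t^{-1}]=\bigoplus_az^a\cdot H_\Gamma^*(Z^{\otimes p})[t^{-1}].
\]
By (S3), the $\A$-submodule $H_\Gamma^*(Z^{\otimes p})[t^{-1}]$ is $\Sigma^{-1}R(H_W^*Z)$.

Let $P$ be the total reduced power, or the total square if $p=2$. Then
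\[
P(z_i)=\frac{x_i+x_i^p}{t+t^p}=z_i+\frac{x_i^p-t^{p-1}x_i}{t+t^p},
\]
and $\beta z_i=0$ for odd $p$. So operations of positive degree carry $z_i$ into $\Lambda$. By the Cartan formula, $\theta(z^ay)\equiv z^a\theta(y)$ modulo summands with smaller $\sum a_i$, for $\theta\in\A$ and $y\in H_\Gamma^*(Z^{\otimes p})[t^{-1}]$. Any total ordering of the indices $a$ that refines the ordering by $\sum a_i$ gives the required filtration.
\end{proof}

\begin{prop}\label{prop:ea}
Let $V$ be elementary abelian of rank $d$, let $Y$ be $m$-connective of finite type, and let $X$ be $n$-connective and Singer-complete. Then $\bF_V(Y^{\otimes V})\hot X$ is $(m+n-d)$-connective.
\end{prop}

\begin{proof}
We claim that $H_c^*\bF_V(Y^{\otimes V})$ has a finite filtration with quotients $\Sigma^{-d}R^d(H^*Y)$. (This can also be deduced from \cite[\S4]{BR}.) It is clear for $d=0$. For $d>0$, write $V=W\times C_p$ and $Z_k=S^{-k\rho_W}\otimes Y^{\otimes W}$. Since $\rho_V=\rho_{C_p}\oplus(\rho_W\otimes\mathbb C[C_p])$, we have
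\[
S^{-k\rho_V}\otimes Y^{\otimes V}\simeq S^{-k\rho_{C_p}}\otimes Z_k^{\otimes p}.
\]
Letting the two indices on the right tend to infinity separately gives
\[
H_c^*\bF_V(Y^{\otimes V})=\colim_kH_V^*(Z_k^{\otimes p})[t^{-1}].
\]
By Lemma~\ref{lem:filtration} and (S1), this has a finite filtration with quotients $\Sigma^{-1}R\bigl(H_c^*\bF_W(Y^{\otimes W})\bigr)$. The claim follows by induction, since $R$ is exact.

By Lemma~\ref{lem:basic}(2), each quotient has the same $\Ext$ groups into $H_*X$ as $\Sigma^{-d}H^*Y$. These vanish for $t-s<m+n-d$ by \eqref{eq:vanish}. Now apply Lemma~\ref{lem:ss}(1).
\end{proof}

\subsection{Passage to all \texorpdfstring{$p$}{p}-groups}

\begin{lem}\label{lem:layers}
Let $G\ne1$ be a finite $p$-group with Frattini subgroup $F$. Let $X$ be bounded below and $Y$ of finite type.
\begin{enumerate}
\item $D_G(Y,X)$ has a finite filtration whose nonzero layers are among the spectra $\bF_{G/K}(Y^{\otimes G/K})\hot X$ with $F\le K\le G$.
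\item $D_G(X)\simeq D_{G/F}(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a maximal chain of families of subgroups of $G$ which passes through the family $\mathcal F$ of subgroups not containing $F$. Isotropy separation along this chain filters the fixed points $E^G$ of any $G$-spectrum naturally. There is one layer $(\Phi^KE)_{h(N_GK/K)}$ for each conjugacy class of subgroups $K$. Take $E=S^{-k\rho}\otimes N^GY\otimes iX$, so that $\Phi^KE=S^{-k\rho^K}\otimes\Phi^KN^GY\otimes X$, and pass to the limit over $k$.

If $K$ is not normal, then $\rho^K$ has a nonzero vector fixed by $N_GK$. The transition maps are then null, and the layer vanishes. If $K$ is normal, then $\rho^K=\rho_{G/K}$, and by (E2) the layer is $\bF_{G/K}(Y^{\otimes G/K})\hot X$. If in addition $F\not\le K$, then $G/K$ is not elementary abelian, so the Euler class of $\rho_{G/K}$ is nilpotent \cite[Lemma III.1]{Car}. The continuous cohomology of the tower is then zero, and the layer vanishes by Lemma~\ref{lem:ss}(1). This proves (1).

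The same argument shows that $\Psi^G(E\mathcal F_+\otimes iX)=0$. Part (2) follows, because
\[
(\widetilde E\mathcal F\otimes S^{-k\rho}\otimes iX)^G\simeq(S^{-k\rho_{G/F}}\otimes iX)^{G/F}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Condition (4) implies (3), by taking $G=C_p$ and $Y=\Sph,H$. In view of Proposition~\ref{prop:Cp}, it remains to prove that (1) implies (4). By (E2) and (E3), we must show that $D_G(Y,X)=0$ for all $G\neq1$ and all $Y$ as in (4).

Let $d$ be the rank of $G/F$. Lemma~\ref{lem:layers} and Proposition~\ref{prop:ea} give the following estimate:
\begin{equation}\label{eq:estimate}
\text{$D_G(Y,X)$ is $(m+n-d)$-connective}
\end{equation}
whenever $Y$ is $m$-connective of finite type and $X$ is $n$-connective and Singer-complete.

\medskip\noindent\textbf{Step 1: $Y=\Sph$.} We first show that $D_G(\bigoplus_J\Sph)=0$ for every set $J$. The spectra $(S^{-k\rho})^G$ have finite type, so $D_G(\prod_J\Sph)=\prod_JD_G(\Sph)=0$. The homology of $\prod_J\Sph$ is $\F_p^J$, concentrated in degree zero. So this product is a sum of at least $|J|$ copies of $\Sph$, and has $\bigoplus_J\Sph$ as a retract.

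Let $X$ be $n$-connective and Singer-complete. Choose a map $\bigoplus_J\Sph^n\to X$ that is an isomorphism on $H_n$. Its cofiber $X'$ is $(n+1)$-connective, and $D_G(X)\simeq D_G(X')$. Since $H_*X'$ is the quotient of $H_*X$ by a trivial module, $X'$ is Singer-complete by Lemma~\ref{lem:basic}(1). Repeating this construction and using \eqref{eq:estimate}, we find that $D_G(X)$ is arbitrarily highly connective. Hence it is zero.

\medskip\noindent\textbf{Step 2: $Y=H$.} This follows from Step 1, \eqref{eq:estimate} and Lemma~\ref{lem:cells}.

\medskip\noindent\textbf{Step 3: general $Y$.} By exactness and $p$-completeness, it suffices to treat $Y/p$, whose homotopy groups are killed by $p^2$. Lemma~\ref{lem:exact} then reduces us to $Y=\bigoplus_JH$, where $J$ is finite if the original $Y$ has finite type. In this case $N^GY=N^GH\otimes\Sigma^\infty_+\mathrm{Map}(G,J)$. The $G$-set $\mathrm{Map}(G,J)$ is the disjoint union of the constant maps and finitely many $G$-sets induced from proper subgroups. Therefore
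\[
D_G(Y,X)\simeq D_G\Bigl(H,\bigoplus\nolimits_JX\Bigr).
\]
By Step 2, it is enough to know that $\bigoplus_JX$ is Singer-complete. This is clear if $J$ is finite. If $X$ has finite type, it holds because $\bigoplus_JH_*X$ is a retract of $H_*X\otimes\F_p^J=\prod_JH_*X$.
\end{proof}

\section{Thom spectra and suspension spectra}\label{sec:examples}

For an $\A$-module $M$, put
\[
\Theta(M)=\F_p\otimes_\A(M\otimes\Rb\A).
\]
The module $M\otimes\Rb\A$ is projective over every $\A(n)$, hence flat. So $\Theta$ is exact, and it commutes with colimits and suspensions. It kills $\F_p$, and therefore every locally finite module. By adjunction,
\begin{equation}\label{eq:dual}
\Ext_\A^{0,t}(\Rb\A,M^\vee)=\Hom_{\F_p}(\Theta(M)^t,\F_p),\qquad\Ext_\A^{s,*}(\Rb\A,M^\vee)=0\quad(s>0).
\end{equation}
Thus \emph{a spectrum $X$ of finite type is Singer-complete if and only if $\Theta(H^*X)=0$.}

\begin{lem}\label{lem:unstable}
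If $M$ is unstable, then $\Theta(M)$ vanishes in negative degrees.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:filtration} to $Z=H$ with trivial $W$-action. It shows that $H^*BW\otimes R\A$ has a finite filtration with quotients $R(H^*BW\otimes\A)$. By (S1),
\[
\F_p\otimes_\A R(H^*BW\otimes\A)\cong\F_p\otimes_\A(H^*BW\otimes\A)\cong H^*BW.
\]
Hence $\F_p\otimes_\A(H^*BW\otimes R\A)$ vanishes in negative degrees, and so does its summand $\Theta(H^*BW)$. By the classification of unstable injectives \cite{LS89}, any unstable $M$ embeds in a direct sum of modules $H^*BW\otimes J$, with $J$ finite and unstable. Each of these has a finite filtration by nonnegative suspensions of $H^*BW$. The lemma follows from the exactness of $\Theta$.
\end{proof}

\subsection{Thom spectra}

Let $\lambda$ be the standard line bundle on $BC_p$, with Euler class $e$. The group $\widetilde K^0(BC_p)$ is a $\Z_p$-module. For $\alpha\in\Z_p$, let $X_\alpha$ be the Thom spectrum of $\alpha(\lambda-1)$. Its cohomology $M_\alpha$ is free over $H^*BC_p$ on a class $U$ of degree zero, with
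\[
\beta U=0,\qquad P(U)=(1+e^{p-1})^\alpha U.
\]

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
We show that $X_\alpha$ has the required properties for all $\alpha$ in a dense $G_\delta$ subset of $\Z_p$. The $M_\alpha$ have a common underlying graded vector space $M$, and the action of a fixed element of $\A$ depends only on $\alpha$ modulo some power of $p$.

For homogeneous $w\in M\otimes\Rb\A$, let $\Omega_w$ be the set of $\alpha$ for which $w$ vanishes in $\Theta(M_\alpha)$. Such a vanishing is witnessed by a finite equation $w=\sum\theta_iw_i$ with $\theta_i\in I$. So $\Omega_w$ is open.

For an integer $a\ge0$, the submodule $e^aM_{-a}\cong\Sigma^{2a}H^*BC_p$ has finite codimension in $M_{-a}$. Hence $\Theta(M_{-a})\cong\Sigma^{2a}\Theta(H^*BC_p)$, which vanishes below degree $2a$ by Lemma~\ref{lem:unstable}. So $\Omega_w$ contains all sufficiently negative integers, and is dense.

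There are countably many $w$. By Baire's theorem, $\bigcap_w\Omega_w\setminus\Z$ is a dense $G_\delta$. For $\alpha$ in this set $\Theta(M_\alpha)=0$, so $X_\alpha$ is Singer-complete. Finally, $M_\alpha$ is one-dimensional in each nonnegative degree. On a generator, $P$ acts as multiplication by $(1+t^{p-1})^{j+\alpha}$ for odd $p$, and by $(1+t)^{j+2\alpha}$ for $p=2$, for some integer $j$. As $\alpha\notin\Z$, this series is never $1$. So no nonzero element of $M_\alpha$ is killed by $I$. Dually, $I\cdot H_*X_\alpha=H_*X_\alpha$.
\end{proof}

\subsection{Suspension spectra}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Put $X=\Sigma^\infty_+Z$, $L=H_*X$ and $Q=L^{\vee\vee}/L$. The module $L^\vee$ is unstable. So are its double dual and the submodule $Q^\vee$ of that double dual. By \eqref{eq:dual} and Lemma~\ref{lem:unstable}, the groups $\Ext^{s,t}_\A(\Rb\A,L^{\vee\vee})$ and $\Ext^{s,t}_\A(\Rb\A,Q^{\vee\vee})$ vanish for $t<0$. Since $Q$ embeds in $Q^{\vee\vee}$, we also have $\Ext_\A^{0,t}(\Rb\A,Q)=0$ for $t<0$. The long exact sequence for $L\to L^{\vee\vee}\to Q$ now gives $\Ext^{s,t}_\A(\Rb\A,L)=0$ for $t<0$.

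By Proposition~\ref{prop:Cp}, it follows that $(H^{\otimes p}\otimes X)^{tC_p}$ is bounded below. The first assertion is then a consequence of Theorem~\ref{thm:A}.

Now suppose that $M=H^*Z$ is finite in each degree. If $M$ is locally finite, then $\Theta(M)=0$. If it is not, its reduced Lannes $T$-functor is nonzero \cite[Theorem 6.2.1]{Sch}. So there is a nonzero map $M\to\widetilde H^*BC_p\otimes J$ with $J$ finite. Filtering $J$, we see that a suspension of a nonzero submodule $M'\subset\widetilde H^*BC_p$ is a quotient of $M$. It suffices to show that $\Theta(M')\ne0$.

We have $R\F_p=\Sigma H^*(BC_p)[t^{-1}]$, and $\Rb\F_p$ is its part in nonzero degrees. The $\A$-linear map
\[
M'\otimes\Rb\F_p\longrightarrow\F_p,\qquad m\otimes f\longmapsto\epsilon(mf),
\]
is nonzero. Indeed, a nonzero class $m$ of degree $j>0$ multiplies the generator of degree $-j$ to a generator of degree $0$. Since $\Rb\A\to\Rb\F_p$ is onto, $\Theta(M')\ne0$.
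\end{proof}

\section{Dependence on the group}\label{sec:rank}

Write $V_j=(C_p)^j$. For bounded-below $X$, define
\[
r(X)=\sup\{r\ge0: D_{V_j}(X)=0\text{ for }1\le j\le r\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Let $d(K)$ be the rank of the Frattini quotient of $K$. By (E3) and Lemma~\ref{lem:layers}(2), $X$ satisfies the Segal conjecture for $G$ if and only if $D_{V_{d(K)}}(X)=0$ for all $1\ne K\le G$. The numbers $d(K)$ that occur are exactly $1,\dots,s(G)$. Indeed, $s(G)$ is their maximum, and any $j$ elements of a minimal generating set of $K$ generate a subgroup $K'$ with $d(K')=j$.
\end{proof}

Our examples are first built as towers. The next lemma turns a tower into a single spectrum of finite type with the same defects.

\begin{lem}\label{lem:replace}
Let $(Y_n)$ be a tower of spectra of finite type. There is a map of towers $(Y_n)\to(X_n)$ such that $X=\lim_nX_n$ and all the $X_n$ have finite type, $H^*X=\colim_nH^*X_n$, and for every $p$-group $G\neq1$ the maps
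\[
\lim_nD_G(Y_n)\longrightarrow\lim_nD_G(X_n)\longleftarrow D_G(X)
\]
are equivalences.
\end{lem}

\begin{proof}
Put $X_0=Y_0$. Given $Y_n\to X_n$, let $C$ be the fiber of the composite $Y_{n+1}\to Y_n\to X_n$. Choose a finite skeleton $C'\to C$ with $(n+1)$-connective cofiber, and put $X_{n+1}=Y_{n+1}/C'$. The composite factors through a map $X_{n+1}\to X_n$ with fiber $C/C'$.

The connectivity of these fibers tends to infinity. So $X$ has finite type, $H^*X=\colim H^*X_n$, and $T\otimes X\simeq\lim_nT\otimes X_n$ for bounded-below $T$. Taking $T=(S^{-k\rho})^G$ and passing to the limit over $k$ gives the right-hand equivalence. The left-hand map is an equivalence because each $Y_n\to X_n$ has finite fiber.
\end{proof}

\subsection{Every rank occurs}

\begin{lem}\label{lem:operations}
For every $r\ge0$ there are homogeneous operations $\theta_1,\theta_2,\ldots\in\A$ such that
\[
\colim\bigl(H^*BV_j\xrightarrow{\theta_1}H^*BV_j\xrightarrow{\theta_2}\cdots\bigr)
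\]
is zero for $j\le r$ and nonzero for $j=r+1$.
\end{lem}

\begin{proof}
Put $q=r+2$ and $W=V_q$. Lannes' functor $T_W$ on unstable modules is exact, commutes with sums and suspensions, and carries a natural action of $GL_q(\F_p)$. Moreover $T_WH^*BV\cong\F_p[V^q]\otimes H^*BV$, where the group acts by linear substitutions on $V^q=\Hom(W,V)$; see \cite{Lan,Sch}.

Let $B$ be the group of substitutions $v_i\mapsto\sum_{j\le i}b_{ij}v_j$ in $GL_q(\F_p)$. Put $\overline B=\sum_{b\in B}b$ and $\overline\Sigma=\sum_{\sigma\in\Sigma_q}\mathrm{sgn}(\sigma)\sigma$. A unit multiple $\pi$ of $\overline\Sigma\,\overline B$ is an idempotent of $\F_p[GL_q(\F_p)]$, the Steinberg idempotent \cite{MP}. Call an unstable module $M$ \emph{small} if $\pi T_WM=0$. Small modules are closed under submodules, quotients, extensions and sums, and $M$ is small if and only if $\Sigma M$ is.

The module $H^*BV_r$ is small. Indeed, for $v\in V_r^q$ the vectors $v_1,\dots,v_{q-1}$ are dependent. So $v$ is fixed by an element of $B$ of order $p$, and $\overline Bv=0$.

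The module $H^*BV_{r+1}$ is not small. To see this, take $v=(v_1,\dots,v_{q-1},0)$ with $v_1,\dots,v_{q-1}$ a basis. Its stabilizer in $B$ has order $p-1$, and no nontrivial permutation of $v$ lies in the orbit $Bv$. So $v$ has coefficient $p-1$ in $\overline\Sigma\,\overline Bv$.

Call a homogeneous class $y\in H^*BV_{r+1}$ \emph{large} if $\A y$ is not small. Large classes exist, and they are nonzero. We claim that \emph{if $y$ is large and $z\in H^*BV_r$ is homogeneous, then some homogeneous $\theta$ has $\theta z=0$ and $\theta y$ large.} Let $J$ be the annihilator of $z$. Then $\Sigma^{|z|}(\A y/Jy)$ is a quotient of $\Sigma^{|y|}\A z$, so $\A y/Jy$ is small. Hence $Jy=\sum_{\theta\in J}\A\theta y$ is not small, and some summand is not small. This proves the claim.

List the pairs consisting of an integer $m\ge0$ and a homogeneous class in $H^*BV_r$ as $(m_n,z_n)_{n\ge1}$, with $m_n<n$. Choose a large class $y_0$. By the claim, we can inductively choose $\theta_n$ which kills $\theta_{n-1}\cdots\theta_{m_n+1}z_n$ and makes $y_n=\theta_ny_{n-1}$ large. Then the colimit vanishes for $j=r$, and hence for the retracts with $j<r$. The class $y_0$ survives in the colimit for $j=r+1$.
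\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Take $\theta_n$ as in Lemma~\ref{lem:operations}. Put $Y_n=\Sigma^{-|\theta_1|-\dots-|\theta_n|}H$, and let $Y_n\to Y_{n-1}$ represent the conjugate $\chi(\theta_n)$. For $T$ of finite type, $\pi_*\lim_n(Y_n\otimes T)$ is dual to the colimit of $H^*T$ along the $\theta_n$. So the thick subcategory
\[
\mathcal C=\{T\text{ of finite type}:\lim\nolimits_n(Y_n\otimes T)=0\}
\]
contains $\Sigma^\infty_+BV_j$ for $j\le r$, but not for $j=r+1$. Let $X$ be given by Lemma~\ref{lem:replace}. Interchanging limits gives
\[
D_V(X)\simeq\lim_k\lim_n\bigl(Y_n\otimes(S^{-k\rho})^V\bigr)
\]
for every elementary abelian $V\neq1$.

By (E1), if a finite $V$-spectrum is built from cells $V/U$ with $U$ of rank at most $r$, then its fixed points lie in $\mathcal C$. This gives $D_V(X)=0$ when $V$ has rank at most $r$.

Let $V=V_{r+1}$. The cofiber of $S^{-k\rho}\to i\Sph$ is dual to $S(k\rho)_+$, so it is built from cells $V/U$ with $U$ proper. Therefore the tower in $k$ above is constant, and
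\[
D_V(X)\simeq\lim_n\bigl(Y_n\otimes(i\Sph)^V\bigr)\simeq\lim_n\bigl(Y_n\otimes\Sigma^\infty_+BV\bigr)\ne0.
\]
Thus $r(X)=r$. As $X$ satisfies the Segal conjecture for all proper subgroups of $V$, the spectrum $D_V(X)$ is the fiber of the projection map $\Sph^{BV}\otimes X\to X^{BV}$.
\end{proof}

\subsection{Homology does not determine the rank}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
Put $B=\Sigma^\infty_+BC_p$. Its cohomology is not locally finite, so $D_{C_p}(B)\ne0$ by Theorem~\ref{thm:B}(2).

We first show that $\map(H,D_V(B))=0$ for every elementary abelian $V\neq1$. By the theorem of Margolis and T.~Y.~Lin \cite{Mar,Lin76}, $\map(H,\Sph)=0$. Hence $\map(H,\Sph^{BU})=0$ for every elementary abelian $U$. By the Segal conjecture and (E1), $\Sigma^\infty_+BU$ is a retract of $\Sph^{BU}$, so $\map(H,\Sigma^\infty_+BU)=0$. Finally, $D_V(B)$ is a limit of spectra in the thick subcategory generated by the $\Sigma^\infty_+BU$. It follows that the natural map
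\begin{equation}\label{eq:null}
D_V(B)\longrightarrow\map(\Hb\otimes\Hb,D_V(B))
\end{equation}
is an equivalence.

Let $\Hb_n$ be the finite skeleta of $\Hb$, and put $Y_n=\map(\Hb_n\otimes\Hb_n,B)$. The maps $\Hb_n\to\Sph$ give a map from the constant tower $B$ to $(Y_n)$. Apply Lemma~\ref{lem:replace} to obtain a tower $(C_n)$, with limit $C$ of finite type, and compatible maps $f_n\colon B\to Y_n\to C_n$, with limit $f\colon B\to C$. The map $D_V(f)$ identifies with \eqref{eq:null}. So the cofiber $X$ of $f$ has $r(X)=\infty$. On the other hand, $X'=C\oplus\Sigma B$ has $r(X')=0$.

It remains to compare the cohomology of $X$ and $X'$. Since $\Hb_n\to\Sph$ is zero in homology, $f_n$ is the composite of two maps
\[
B\longrightarrow\map(\Hb_n,B)\longrightarrow C_n
\]
which are both zero in cohomology. As $H^*C=\colim H^*C_n$, the map $f$ is also zero in cohomology. So we have an extension
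\[
0\to H^*\Sigma B\to H^*X\to H^*C\to0.
\]
Its pullback to $H^*C_n$ is the extension defined by $f_n$. That extension splits, because it is pulled back along the zero map $H^*C_n\to H^*\map(\Hb_n,B)$. So the set of $\A$-linear lifts $H^*C_n\to H^*X$ of $H^*C_n\to H^*C$ is nonempty. It is profinite, since all modules are finite in each degree. The inverse limit of these sets over $n$ is therefore nonempty, and any element of it splits the extension. Hence $H^*X\cong H^*X'$, and dually $H_*X\cong H_*X'$.
\end{proof}

\section{Finite groups and height-one semiadditive lifts}\label{sec:lifts}

\begin{corr}
Let $X$ be bounded below with $r(X)=\infty$, for instance Singer-complete.
\begin{enumerate}
\item The projection map $\Sph^{BG}\otimes X\to X^{BG}$ is an equivalence for every finite group $G$.
\item $X$ lifts to the universal category of semiadditive height one, and $X^{\tau_{\le1}A}\to X^A$ is an equivalence for every $p$-finite space $A$.
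\end{enumerate}
\end{corr}

\begin{proof}
If $G_p$ is a Sylow $p$-subgroup of $G$, the transfer exhibits $\Sigma^\infty_+BG$ as a retract of $\Sigma^\infty_+BG_p$ after $p$-completion. The map $\map(T,\Sph)\otimes X\to\map(T,X)$ is natural in the spectrum $T$, so (1) follows from the case of $p$-groups. By \cite[Theorems 4.4 and 4.5]{Sub}, which build on \cite{YuanSphere}, the conclusions of (2) hold for any $p$-complete spectrum satisfying the projection formula for all finite $p$-groups.
\end{proof}

\end{document}
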